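# Persistence in a 1-D Driven Diffusive System at Arbitrary Volume Fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistence is studied in the Cornell–Bray domain model of the driven Ising chain with conserved magnetisation. The exponent was previously known only for a phase of vanishing volume fraction, where it equals $3/2$. We prove that at every volume fraction $\mu$ the persistence probability decays as $t^{-\theta(\mu)+o(1)}$, where $\theta$ is a continuous, non-increasing function that takes every value between $0$ and $3/2$. It is independent of the bias and of the details of the initial state. The difference $3/2-\theta$ is of exact order $\mu^3$, and for the majority phase $\theta\sim(3\sqrt3/2\pi)(1-\mu)$ as $\mu\to1$.

## I. Introduction

Persistence probes the whole history of a coarsening system [1]. The fraction of spins that have not flipped up to time $t$ typically decays as $t^{-\theta}$, with an exponent that is not fixed by the growth law [2]. For the Ising chain with non-conserved dynamics $\theta$ is known exactly, and it varies continuously with the volume fraction [3].

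Much less is known when the order parameter is conserved. In two or more dimensions, Lee and Rutenberg [4] found an exponent proportional to the minority fraction in the dilute limit. In one dimension, Cornell and Bray [5] reduced the weakly driven chain to a model in which whole domains hop at a size-independent rate. By neglecting mergers of the domain containing the test site, they obtained $\theta=3/2$ for a phase whose volume fraction $\mu$ tends to zero. Their simulations suggested that $\theta$ depends continuously on $\mu$, but were not conclusive, and they regarded the majority phase as possibly intractable.

Later work on the driven chain concerned the shortest domains [6]. Gonos and Bray [7] simulated the unbiased domain model at $\mu=1/2$ and found values slightly above $1$, which they interpreted as $\theta=1$. A $\mu$-dependent exponent has also been seen numerically in cluster aggregation, where only one phase moves [8]. We know of no analytical result on the persistence exponent of the Cornell–Bray model at non-zero $\mu$.

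Here we treat the model with all mergers included. Let $P(t)$ be the probability that the origin, initially 'up', stays up until time $t$. The initial state may be any fixed configuration whose fraction of up spins tends to $\mu\in(0,1)$ on both half-lines. It may also be random, with independent spins that are up with probability $\mu$. We prove three results. First, the limit

$$\theta(\mu)=-\lim_{t\to\infty}\frac{\ln P(t)}{\ln t}\tag{1}$$

exists, depends only on $\mu$, and is continuous and non-increasing. Second, there are constants $c,C>0$ such that

$$c\mu^3\le \tfrac32-\theta(\mu)\le C\mu^3\qquad(0<\mu<1).\tag{2}$$

Third,

$$\lim_{\mu\to1}\frac{\theta(\mu)}{1-\mu}=\alpha\equiv\frac{3\sqrt3}{2\pi}.\tag{3}$$

By symmetry, down spins have exponent $\theta(1-\mu)$.

Section II defines the model and expresses persistence in terms of coalescing random walkers. Section III gives the estimates on walkers that we need. Section IV derives (1)–(3), and Section V is a summary.

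## II. The Model

The spins occupy the integers. A domain hops by exchanging places with an adjacent spin of the opposite sign. If that spin was a domain by itself, two domains merge. Up domains hop right at rate $p$ and left at rate $1-p$. Down domains hop left at rate $p$ and right at rate $1-p$. The model of [5] is $p=1$, and the size-independent model of [7] is $p=1/2$. We allow any $p\in[0,1]$ and write $v=2p-1$.

Label the down spins $j=1,2,\dots$ outwards from the origin, on the right ($+$) and on the left ($-$). Let $\kappa_j^\pm$ be the number of up spins between the origin and spin $j$, the origin included. The condition on the initial state is

$$\kappa_j^\pm/j\to\rho\equiv\mu/(1-\mu).$$

We drop the superscript when either side is meant. Until the origin flips, the moves are as follows.

(i) A down domain is a set of labels with a common value of $\kappa_j$. Its hop changes that value by $\pm1$.

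(ii) An up domain not containing the origin lies between down spins $j$ and $j+1$. An outward hop replaces $\kappa_{j+1}$ by $\kappa_j$. An inward hop replaces $\kappa_j$ by $\kappa_{j+1}$.

(iii) When the domain containing the origin hops, every $\kappa_j$ on the side towards which it moves becomes $\kappa_{j+1}+1$. On the other side it becomes $\kappa_{\max(j-1,1)}-1$.

The origin flips when $\kappa_1^+$ or $\kappa_1^-$ reaches zero.

By a *walker* we mean a path that steps right at rate $p$ and left at rate $1-p$. A system of coalescing walkers is built from two Poisson clocks at each site, with these rates. Each ring moves all the paths at that site. Paths keep their order, and each path is an increasing function of the set of right rings and a decreasing function of the set of left rings.

Take a walker $W$ with $W(0)=0$, and four coalescing systems $X^\pm,Y^\pm$, all five independent. For $k,j\ge1$ let $X_k^\pm$ start at $\mp k$ and $Y_j^\pm$ at $\pm j$. Their signed distances from $W$ are

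$$\xi_k^\pm=\pm(W-X_k^\pm),\qquad \zeta_j^\pm=\pm(Y_j^\pm-W).$$

We call a path *absorbed* once it has met $W$, although it continues to follow its own clocks. Let $\sigma_j$ and $\tau_j$ be the absorption times of $X_{\kappa_j}$ and $Y_j$, where $\kappa_j$ without a time argument is the initial value. Both are non-decreasing in $j$.

Up to the first flip, the chain is constructed by

$$\kappa_j(s)=\xi_{\kappa_{J(j)}}(s),\qquad J(j)=\min\{i:\tau_i>s,\ \zeta_i(s)\ge j\}.\tag{4}$$

This holds at $s=0$, and it reproduces the moves with the correct rates. An $X$ ring moves all paths at one distance from $W$, which is (i). A $Y$ ring taking distance $j$ to $j+1$ replaces $J(j+1)$ by $J(j)$, and one taking $j$ to $j-1$ replaces $J(j)$ by $J(j+1)$. This is (ii). A step of $W$ changes every distance by one, which is (iii).

The persistence event is therefore

$$S_t=\{\text{no label }j\text{, on either side, has }\sigma_j\le t\text{ and }\sigma_j<\tau_j\}.\tag{5}$$

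In words, each down spin must be carried across the domain containing the origin before its own wall reaches the origin. Equation (5) shows that $P(t)=\Pr(S_t)$ increases with each $\kappa_j$. Once (1) is proved, $\theta$ is thus non-increasing in $\mu$.

## III. Random-Walk Estimates

The letters $c,C$ denote positive constants that may change from line to line. In this section they do not depend on the initial state. We write $\langle Z;E\rangle$ for the expectation of $Z$ restricted to the event $E$.

### A. Non-colliding walkers

Consider $n\le4$ independent walkers starting at $x_1<\dots<x_n$. Put $\beta=n(n-1)/4$ and $\Delta(x)=\prod_{a<b}(x_b-x_a)$. We need the following uniform version of the vicious-walker law [9]. For $t\ge1$ and $x_n-x_1\le\sqrt t$,

$$\Pr(\text{no meeting up to }t)\le C\Delta(x)t^{-\beta},\tag{6}$$

$$\Pr(\text{no meeting up to }t,\ \text{well spaced at }t)\ge c\Delta(x)t^{-\beta}.\tag{7}$$

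*Well spaced* means that all gaps exceed $c\sqrt t$ and all walkers are within $C\sqrt t$ of $x_1+vt$. For any initial span $D$, (6) gives the bound $C(D/\sqrt t)^{2\beta}$.

To prove these, set $x_1=0$. The probability of reaching $y$ without meeting is the determinant of one-walker transition probabilities [10]:

$$p_t(x,y)=\int_{[-\pi,\pi]^n}\det[e^{iq_bx_a}]\prod_b e^{-iq_by_b+t\psi(q_b)}\frac{dq_b}{2\pi},$$

where $\psi(q)=pe^{iq}+(1-p)e^{-iq}-1$. Shift $q_b$ by $-i\,\mathrm{sign}(y_b-vt)/\sqrt t$. The $b$th factor is then at most $C\exp[-|y_b-vt|/\sqrt t-ct(\mathrm{Re}\,q_b)^2]$ in modulus.

By the Harish-Chandra–Itzykson–Zuber formula [11], the determinant is a constant times $\Delta(x)\Delta(q)$ times the average of $\exp[i\,\mathrm{tr}(\hat qU\hat xU^\dagger)]$ over unitary $U$, where hats denote diagonal matrices. This average is at most $e^n$ in modulus. Hence

$$p_t(x,y)\le C\Delta(x)\,t^{-\beta-n/2}\exp\Big(-\sum_b|y_b-vt|/\sqrt t\Big).\tag{8}$$

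Summing over $y$ gives (6).

The generator maps $\Delta$ to an antisymmetric polynomial of lower degree, which must vanish. So $\Delta$ is a martingale, and $\sum_yp_t(x,y)\Delta(y)=\Delta(x)$. By (8), the points that are not well spaced contribute at most half of this sum, if $c$ is small and $C$ large. At the other points $\Delta(y)\le Ct^\beta$, and (7) follows.

### B. Displacements on rare events

For a walker $V$ let

$$\omega_V(t)=\sup_{s\le t}|V(s)-V(0)-vs|.$$

Let $t\ge1$, and let $E_s$ be a decreasing family of events, each determined by the history up to time $s$. Suppose that

$$\Pr(E_s)\le A\,[t/(1+s)]^3\qquad(0\le s\le t).\tag{9}$$

Then, for every $r>0$,

$$\langle\omega_V(2t)^r;E_t\rangle\le C_rA\,t^{r/2}.\tag{10}$$

To see this, cut $[0,2t]$ at the times $t,t/2,t/4,\dots$, stopping at a time in $[1,2)$. Number the pieces $i=0,1,\dots$ from the right. The fluctuation of $V$ on piece $i$ is independent of the event $E_s$ at its left endpoint, and that event contains $E_t$. Its $L^r$ norm on $E_t$ is therefore at most $C_r(8^iA)^{1/r}(2^{-i}t)^{1/2}$. These norms are summable for $r>6$. Smaller $r$ follow from Hölder's inequality.

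### C. Regularity of $P(t)$

Fix a small $\eta>0$. Call a time $s$ *clear* if no $X$ path is at a distance between $1$ and $\eta\sqrt s$ from $W$.

Whatever the history up to $s/2$, the probability that a given site is occupied at time $s$ is at most the density of walkers started from every site at time $s/2$. This density equals the probability that two neighbours have not met, which is at most $C/\sqrt s$. Thus

$$\Pr(s\text{ is not clear}\mid\text{history up to }s/2)\le C\eta.\tag{11}$$

If $s$ is clear, apply (7) to $W$ and the two $X$ paths started at time $s$ at distance $\lfloor\eta\sqrt s\rfloor+1$ from it. All unabsorbed $X$ paths stay behind these two, so

$$\Pr(\text{no }X\text{ path is absorbed in }(s,t]\mid\text{history up to }s)\ge c_\eta\Big(\frac{1+s}{1+t}\Big)^{3/2}.\tag{12}$$

Put $z(t)=(1+t)^{3/2}P(t)$. Given $t$, choose $s\le t$ with $z(s)\ge\frac12\sup_{[0,t]}z$. Then $P(s/2)\le6P(s)$. By (11), for small $\eta$, the probability that $S_s$ occurs and $s$ is clear is at least $P(s)/2$. Equation (12) now gives $z(t)\ge cz(s)$. We conclude that

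$$z(s)\le Cz(t)\qquad\text{for all }s\le t.\tag{13}$$

In particular $P(t)\ge c(1+t)^{-3/2}$. Also, (9) holds for $E_s=S_s$ with $A=CP(t)$. For $t\ge1$ we therefore have

$$\langle\omega_V(2t)^r\mid S_t\rangle\le C_rt^{r/2},\qquad \Pr(t\text{ is not clear}\mid S_t)\le C\eta.\tag{14}$$

## IV. Persistence Exponent

### A. Existence and continuity for general $\mu$

We bound the decay of $P$ over a large ratio of times, from above and from below, by a single quantity that has a scaling limit. Positive correlations are a standard route to the existence of persistence exponents [12]. Here we use them conditionally on $W$.

Let $\sigma_j^u$ and $\tau_j^u$ be the first times $s\ge u$ at which $\xi_{\kappa_j}(s)\le0$ and $\zeta_j(s)\le0$, respectively. Define

$$B(u,t;m)=\{\text{no }j\ge m\text{, on either side, has }\sigma_j^u\le t\text{ and }\sigma_j^u<\tau_j^u\}.$$

This event depends on $W$ only during $[u,t]$, and $S_t=B(0,t;1)$. The definitions give

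$$B(u,t;m)\cap\{\tau_{m'}^\pm>u'\}\subset B(u',t';m')\qquad(u\le u'\le t'\le t,\ m\le m'),\tag{15}$$

$$S_u\cap\{\zeta_m^\pm(u)\le0\}\cap B(u,t;m)\subset S_t.\tag{16}$$

A condition with superscript $\pm$ is required on both sides. For $m=1$ the middle event in (16) can be omitted.

Fix an integer $N\ge9$ and a compact range of $\rho$. Take $\Lambda$ large, depending on these, and then $T$ large. Put

$$m=\lceil\Lambda^3\sqrt T\rceil,\qquad B=B(\Lambda^4T,\Lambda^NT;m),\qquad \pi_T=\Pr(B).$$

**Upper bound.** By (15), $S_{\Lambda^NT}$ implies $S_T\cap B$ unless one of $Y_m^\pm$ is absorbed by time $\Lambda^4T$. By (14) and the independence of later increments, this exception has probability at most $C_r\Lambda^{-r}$ given $S_T$.

Let $G$ be the event that $\omega(T)\le\Lambda\sqrt T$ for $W$ and for the four paths $X^\pm_{\kappa_l},Y_l^\pm$ with label $l=\lceil\Lambda^2\sqrt T\rceil$. Let $G'$ be the same event for label $m$. Given $S_T$, each fails with probability at most $C_r\Lambda^{-r}$.

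Call a ring at $(x,s)$ *near* if $s\le T$ and $|x-vs|\le\Lambda^{5/2}\sqrt T$. On $G$ the paths with label $l$ are unabsorbed at time $T$, and they enclose all unabsorbed paths with smaller labels. So $S_T\cap G$ is determined by $W$ on $[0,T]$ and by the near rings. On $G'$ the paths with labels $j\ge m$ use no near ring. Replacing the near rings by an independent copy therefore leaves $B$ unchanged on $G'$, and

$$\Pr(S_T\cap B)\le\big\langle\Pr(B\mid W(T));S_T\cap G\big\rangle+C_r\Lambda^{-r}P(T).$$

Now let $W(T)=vT+w$ with $|w|\le\Lambda\sqrt T$, and put $T'=\Lambda^4T$. Compare the conditional and unconditional probabilities that $W(T')=vT'+x$, for $|x|\le\Lambda\sqrt{T'}$. By the local central limit theorem their ratio is at most $\sqrt2\,e^{xw/T'}+o(1)<4$. Larger $|x|$ have conditional probability at most $C_r\Lambda^{-r}$. Hence

$$P(\Lambda^NT)\le(4\pi_T+C_r\Lambda^{-r})P(T).$$

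Take $r=2N+1$. Comparison with (13) shows that $\pi_T\ge\Lambda^{-2N}$, and so

$$P(\Lambda^NT)\le5\pi_TP(T).\tag{17}$$

**Lower bound.** For a large constant $K$ put $m(u)=\lceil K\sqrt u\rceil$ and $I_u=[vu-K\sqrt u,\,vu+K\sqrt u]$. Let $\Omega(u)$ be the sum of $\omega(u)$ over $W$ and $Y^\pm_{m(u)}$. Call $u$ *calm* if $\Omega(u)<K\sqrt u$. At a calm time, $W(u)\in I_u$ and $\tau^\pm_{m(u)}>u$.

Consider times $u_i=2^iu_0$ for $1\le i\le n=\lfloor\log_2\Lambda\rfloor$, with $u_0\ge1$ and $u_{-1}=0$. Split each $\Omega(u_i)$ into its contributions $O_{il}$ from the intervals $[u_{l-1},u_l]$. Then

$$\sum_{i=1}^n\frac{\Omega(u_i)}{\sqrt{u_i}}\le\sum_{l=0}^nZ_l,\qquad Z_l=\sum_{i\ge l}2^{-(i-l)/2}\frac{O_{il}}{\sqrt{u_l}}.$$

The weights have a bounded sum, and $O_{il}/\sqrt{u_l}$ has bounded exponential moments of every order. By convexity, $e^{Z_l}$ has mean at most $C$ given the history up to $u_{l-1}$, with $C$ independent of $K$. The probability that no $u_i$ is calm is thus at most $C^{n+1}e^{-Kn}$. We choose $K=K(N)$ to make this less than $\Lambda^{-3N}$.

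Apply this with $u_0=\Lambda^6T$ and with $u_0=\Lambda^{N-1}T$. There are $n^2$ pairs of candidate times. By (15), some fixed pair $a\in[\Lambda^6T,\Lambda^7T]$, $b\in[\Lambda^{N-1}T,\Lambda^NT]$ satisfies

$$\Pr\big(B(a,b;m(a)),\ W(a)\in I_a,\ W(b)\in I_b\big)\ge\pi_T/(2n^2).\tag{18}$$

Let $(a_i,b_i)$ be this pair for $T_i=\Lambda^{iN}T$. To join successive windows, write $b=b_{i-1}$ and $a=a_i$, so that $\Lambda^6\le a/b\le\Lambda^8$. For $x\in I_b$ and $x'\in I_a$,

$$\Pr\big(B(b,a;1),\,W(a)=x'\mid W(b)=x\big)\ge c_K\Lambda^{-12}\Pr(W(a)=x').\tag{19}$$

Indeed, it is enough that $\xi_1^\pm>0$ throughout $[b,a]$. With probability at least $c_K$, both distances lie in $[\sqrt b,2\sqrt b]$ at time $b$. By (7), with probability at least $c(b/a)^{3/2}\ge c\Lambda^{-12}$, the three walkers then reach time $a/2$ without meeting and are well spaced. By the local limit theorem, $W$ goes on to $x'$ with probability at least $c_K\Pr(W(a)=x')$. By the invariance principle, the other two avoid this bridge with probability at least $c_K$.

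By (16), $S_{b_k}$ contains the intersection of $S_{b_0}$ with the events

$$B(b_{i-1},a_i;1),\qquad\{\zeta^\pm_{m(a_i)}(a_i)\le0\},\qquad B(a_i,b_i;m(a_i)),\qquad 1\le i\le k.$$

Given $W$, all these events are increasing in the $\xi$'s and decreasing in the $\zeta$'s. They are therefore monotone, in the same sense, in each family of rings. Harris's inequality [13] states that such events of independent Poisson processes are positively correlated. So the conditional probability of the intersection is at least the product of the conditional probabilities.

The middle event has conditional probability at least $c_K$ when $W(a_i)\in I_{a_i}$. The other factors depend on $W$ in successive time intervals. Averaging with the Markov property of $W$, and using (18) and (19), we find

$$P(b_k)\ge c'\prod_{i=1}^k\frac{c_K\Lambda^{-12}\pi_{T_i}}{2n^2}\ge c'\prod_{i=1}^k\Lambda^{-13}\pi_{T_i},\tag{20}$$

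where $c'>0$ does not depend on $k$.

**Scaling limit of $\pi_T$.** Take a grid of labels $j_i=\lceil(\Lambda^3+ih)\sqrt T\rceil$, for $0\le i\le M=\lceil h^{-3/2}\rceil$. Suppose that a label between $j_i$ and $j_{i+1}$ violates $B$. If the $X$ paths of these two grid labels have merged by time $\Lambda^4T$, then $j_{i+1}$ also violates $B$. If their $Y$ paths have merged, then $j_i$ does.

The two systems are independent, so by (6) neither pair has merged with probability $O(h^2)$. Summed over $i$, this is $O(h^{1/2})$. Labels beyond $j_M$ contribute a probability that also vanishes with $h$, since $Mh\to\infty$. Thus, as $T\to\infty$ and then $h\to0$, we may replace $B$ by its restriction to the grid.

The restricted event involves finitely many coalescing walkers. After removal of the drift and diffusive rescaling, these converge to coalescing Brownian motions [14]. In the limit, the times $\sigma_j^u,\tau_j^u$ are almost surely continuous functions of the paths, and neither equals the final time. They coincide only if both distances are strictly negative at time $u$, because planar Brownian motion does not hit a given point. The probability of the restricted event therefore converges.

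It follows that $\pi_T\to\pi_*(\rho)>0$, with a limit independent of $p$. The argument uses only $\kappa_{\lceil y\sqrt T\rceil}/\sqrt T\to\rho y$ for $y\ge1$, and the initial state may vary with $T$. Letting $\rho$ vary with $T$ shows that $\pi_*$ is continuous.

By (17), (20) and the monotonicity of $P$, every limit point of $-\ln P(t)/\ln t$ lies in the interval

$$\left[\frac{-\ln\pi_*(\rho)-\ln5}{N\ln\Lambda},\ \frac{-\ln\pi_*(\rho)+13\ln\Lambda}{N\ln\Lambda}\right].\tag{21}$$

Its length is at most $14/N$, and $N$ is arbitrary. So the limit (1) exists and depends only on $\rho$. It is a locally uniform limit of continuous functions, and hence continuous.

For a random initial state, almost every configuration has $\kappa_j/j\to\rho$. Fatou's lemma then bounds the averaged probability below by $t^{-\theta+o(1)}$. Conversely, outside an event of probability $t^{-2}$, we have $|\kappa_j-\rho j|\le j^{2/3}$ for all $j\ge(\ln t)^4$. For such states, (17) and the convergence of $\pi_T$ hold uniformly for $T\ge(\ln t)^8$, since they use $\kappa_j$ only for $j\ge\sqrt T$. As $\theta\le3/2$, this gives the matching upper bound.

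From now on we may take $\kappa_j^\pm=\lceil\rho j\rceil$. Constants will not depend on $\rho$ unless this is indicated.

### B. The minority phase, $\mu\to0$

We classify histories by the last absorption of an $X$ path. For $t'/t=2,4,8,\dots$ let $Q(t,t')$ be the probability that $S_{2t}$ occurs, some $X$ path is absorbed in $(t,2t]$, and none is absorbed in $(2t,t']$. We show that, for small $\rho$ and $s\equiv\rho^2t$ large,

$$c\rho^6P(s)(t/t')^{3/2}\le Q(t,t')\le C\rho^6P(s)(t/t')^{3/2}.\tag{22}$$

The factor $\rho^6=(s/t)^3$ is the cost of keeping four walkers apart from time $s$ to time $t$.

**Upper bound.** Let $\ell\in\{1,2,4,\dots\}$ be the least value for which $j=\lceil\ell\sqrt t\rceil$ has $\tau_j^\pm>2t$. Put $k=\kappa_j\le3\ell\sqrt s$. On $S_{2t}$, both of $X_k^\pm$ are unabsorbed at time $2t$.

For fixed $\ell$, let $E_u$ be the following event: $S_u$ occurs, both of $X_k^\pm$ are unabsorbed at time $u$, and on one side an unabsorbed $X$ path lies strictly between $W$ and $X_k$. These events decrease with $u$. An absorption in $(t,2t]$ implies $E_t$.

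Let $D$ be the distance between $X_k^+$ and $X_k^-$ at time $s$, and let $u\ge2s$. Start $X$ paths at time $s$ from all sites between $W$ and $X_k$. On $E_u$, consider the outermost one that has not merged with $X_k$ by time $u$. This path, its outer neighbour, $W$, and the path $X_k$ of the other side are four walkers that do not meet during $[s,u]$.

There are at most $D$ choices of the neighbouring pair, each with $\Delta\le D^5$. By (6), the conditional probability of $E_u$ is at most $CD^6/u^3$; this is trivial if $D>\sqrt{u-s}$. By (14), $\langle D^6\mid S_s\rangle\le C\ell^6s^3$. Using (13) for $u\le2s$, we obtain

$$\Pr(E_u)\le C\ell^6\rho^6P(s)\,[t/(1+u)]^3\qquad(0\le u\le t).\tag{23}$$

Let $\Omega$ be $\sqrt t$ plus the sum of $\omega(2t)$ over $W$, $X_k^\pm$ and $Y^\pm_{\lceil\ell\sqrt t/2\rceil}$. Since $\ell$ is minimal, $\Omega\ge\ell\sqrt t/2$. At time $2t$ the paths $X_k^\pm$ are at most $C\Omega$ apart. By (6), they avoid $W$ until $t'$ with probability at most $C\Omega^3t'^{-3/2}$.

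By (10) and (23), the contribution of this $\ell$ to $Q$ is at most

$$Ct'^{-3/2}\Big\langle\Omega^3\Big(\frac{2\Omega}{\ell\sqrt t}\Big)^7;E_t\Big\rangle\le C\ell^{-1}\rho^6P(s)(t/t')^{3/2}.$$

The sum over $\ell$ converges.

**Lower bound.** Take a large constant $K$, and put $k=\lceil3K\sqrt s\rceil$ and $j=\lceil7K\sqrt t\rceil$. Then $\kappa_j=7K\sqrt s+O(1)$. We construct a suitable history in four stages.

*Up to time $s$.* By (14), with probability at least $P(s)/2$ the event $S_s$ occurs, $s$ is clear, and $\omega(s)\le K\sqrt s$ for $W$, $X_k^\pm$, $X^+_{\kappa_j}$ and $Y_j^+$. Let $X'$ and $X''$ be the nearest unabsorbed paths of $X^+$ and $X^-$. They are no further from $W$ than $X_k^\pm$. The four walkers $X^+_{\kappa_j},X',W,X''$ thus have gaps between $c\sqrt s$ and $C\sqrt s$.

*From $s$ to $t$.* By (7), with probability at least $c\rho^6$ these four do not meet and are well spaced at time $t$. The path $Y_j^+$ moves independently and starts within $C\sqrt t$ of $W$. With a further probability at least $c$, it ends to the left of $W(t)$. Then $\tau_j^+\le t$.

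*From $t$ to $2t$.* By the invariance principle, with probability at least $c$ the path $X'$ meets $W$, while $X^+_{\kappa_j}$ and $X''$ do not. By (11), with a smaller $\eta$, we may also require $2t$ to be clear. Any label whose $X$ path is absorbed in this stage is on the $+$ side and is less than $j$. Its $Y$ path has already been absorbed, so $S_{2t}$ holds.

*From $2t$ to $t'$.* Equation (12) supplies the factor $c(t/t')^{3/2}$. This proves (22).

**Growth of $z$.** Fix $n_0$ so that (22) holds for $t\ge2^{n_0}$, and take $t'=2^n$. By (6), the histories with no $X$ absorption in $(2^{n_0},t']$ have probability at most $C(\rho)t'^{-3/2}$. The other persistent histories have total probability $\sum_{i=n_0}^{n-1}Q(2^i,t')$. Since $\rho^6t^{3/2}=\rho^3s^{3/2}$,

$$c\rho^3\sum_{i=n_0}^{n-1}z(\rho^22^i)\le z(2^n)\le C(\rho)+C\rho^3\sum_{i=n_0}^{n-1}z(\rho^22^i).\tag{24}$$

On the right, use $z(\rho^22^i)\le Cz(2^i)$ from (13). Iteration gives $z(2^n)\le C(\rho)(1+C\rho^3)^n$, so $\theta\ge3/2-C\rho^3$.

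On the left, put $d=\lceil2\log_2(1/\rho)\rceil$ and $\Sigma_n=\sum_{i=n_0-d}^{n-1}z(2^i)$. Equations (13) and (24) give $z(2^n)\ge\gamma\Sigma_{n-d}$, with $\gamma=c\rho^3$. Hence $\Sigma_{n+2d}\ge(1+d\gamma)\Sigma_n$. As $d\gamma\le1$ for small $\rho$, we get $z(2^n)\ge c(\rho)e^{\gamma n/4}$, so $\theta\le3/2-c\rho^3$.

This proves (2) for small $\mu$. Monotonicity extends it to all $\mu$, after a change of constants.

### C. The majority phase, $\mu\to1$

Put $\varepsilon=1/\rho$ and $\tau_0=0$. On each side define

$$F_j=\{\tau_{j-1}<\sigma_j<\tau_j\}.$$

If $F_j$ occurs, the origin has flipped by time $\sigma_j$. Conversely, the first flip occurs through the event $F_j$ for the least unabsorbed label on the side concerned. We first estimate these events for an arbitrary initial state.

**Estimates for one label.** For this purpose let each $Y$ path follow $W$ after absorption. Then $W\equiv Y_0$ and the $Y_j^\pm$ form a single coalescing system. The gap $g_j=|Y_j-Y_{j-1}|$ is a martingale starting at $1$, and $F_j$ implies $g_j(\sigma_j)>0$.

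Any two gaps $g,g'$ that span non-overlapping intervals of this system satisfy

$$\Pr(g(u)>0,\ g'(u')>0)\le\Pr(g(u)>0)\Pr(g'(u')>0).\tag{25}$$

To see this, regard the conditional probabilities of the two events as martingales. Each increases with its own gap. They jump together only when a shared walker steps, and then in opposite directions. Their product is therefore a supermartingale.

Write $\kappa=\kappa_j$. For $u\ge1$,

$$\Pr(F_j,\ \sigma_j>u)\le C/\sqrt u,\qquad\Pr(F_j,\ \sigma_j\le u)\le C\sqrt u/\kappa^2.\tag{26}$$

The first bound is (6). For the second, $F_j$ with $u/2<\sigma_j\le u$ requires $g_j(u/2)>0$ and $\omega_W(u)+\omega_{X_\kappa}(u)\ge\kappa$. Apply (10) with $E_s=\{g_j(s)>0\}$ and $r=2$, and sum over dyadic intervals. The remaining part, $\sigma_j\le2$, has probability at most $C/\kappa^2$.

We next show that

$$\kappa\Pr(F_j)\to\alpha\qquad\text{uniformly as }j/\kappa\to0.\tag{27}$$

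Fix a small $\eta$ and put $u=\eta\kappa^2$, $g=g_j(u)$ and $d=\xi_\kappa(u)$. By (26), the case $\sigma_j\le u$ contributes $O(\sqrt\eta/\kappa)$. By (25) and (6), the event $\{\tau_{j-1}>u,\ g>0\}$ has probability at most $Cj/u=o(1/\kappa)$. Up to these errors,

$$\Pr(F_j)=\langle H(g,d);\sigma_j>u\rangle.$$

Here $H(g,d)$ is the probability that, for three walkers with successive gaps $d$ and $g$, the gap $d$ closes first.

In the diffusive limit, $\big((2d+g)/\sqrt3,\ g\big)$ is an isotropic Brownian motion in a wedge of angle $\pi/3$. This is the wedge used in [5]. The exit probability is linear in the polar angle, so $H$ tends to

$$H_\infty(g,d)=\frac3\pi\arctan\frac{\sqrt3\,g}{2d+g}=\alpha\,\frac gd\,\big[1+O(g/d)\big].$$

Monotonicity in $g$ makes the convergence uniform for $g\ge0$ and $\kappa/2\le d\le2\kappa$. Since $H(0,d)=0$ and $\Pr(g>0)\le C/(\sqrt\eta\,\kappa)$, replacing $H$ by $H_\infty$ in this range costs $o(1/\kappa)$.

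Let $\Omega=\omega_W(u)+\omega_{X_\kappa}(u)+g$. If $\Omega\le\eta^{1/4}\kappa$, then $\sigma_j>u$ and $H_\infty=(\alpha g/\kappa)[1+O(\eta^{1/4})]$. For the remaining histories we use $g\le1+\omega_{Y_j}(u)+\omega_{Y_{j-1}}(u)$ and (10) with $r=4$, which give

$$\langle1+g/\kappa;\ g>0,\ \Omega>\eta^{1/4}\kappa\rangle\le C\sqrt\eta/\kappa.$$

Finally $\langle g\rangle=1$. Hence $\kappa\Pr(F_j)=\alpha+O(\eta^{1/4})+o(1)$, which proves (27).

**The conditioned state.** Return to the paths of Section II and the state $\kappa_j=\lceil\rho j\rceil$. Fix a small $\delta>0$ and let $\varepsilon\to0$. For $s\ge1$, given $S_s$,

$$|\kappa_j(s)-\rho j|\le C\delta\rho j\qquad\text{for all }j\ge\rho\sqrt s\tag{28}$$

holds with probability at least $1-C_\delta\varepsilon^2$.

To prove this, let $x_i=\lceil(1+\delta)^i\rho\sqrt s/2\rceil$ for $i\ge0$. By (14) and Chebyshev's inequality, with the stated probability we have $\omega_W(s)\le\delta x_0$, and $\omega(s)\le\delta x_i$ for all the paths $X^\pm_{x_i},Y^\pm_{x_i}$. Since paths are ordered, every path starting at a distance $x\ge x_0$ then stays at distance $x[1+O(\delta)]$ from $W$ up to time $s$. Substitution in (4) gives (28).

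**Upper bound on $\theta$.** Put $L=\rho^N$ with $N=\lceil1/\delta\rceil$. For $t\ge L$, restart the chain from its state at time $s=t/L$. A first flip in $(t,Lt]$ requires some $F_j$ of the restarted chain, with $t/2<\sigma_j\le Lt$.

Assume (28), and note that $\varepsilon\sqrt t\ge\rho\sqrt s$. By (26), the labels $j\le\varepsilon\sqrt t$ and $j>\varepsilon\sqrt{Lt}$ contribute $O(\varepsilon)$ in total. By (27), each label between these contributes at most $(\alpha+C\delta)\varepsilon/j$. Summing over both sides gives

$$P(t)-P(Lt)\le fP(t/L),\qquad f=(\alpha+C\delta)\,\varepsilon\ln L.\tag{29}$$

The same sum from time zero gives $1-P(L)\le f$.

Now $f\to0$ as $\varepsilon\to0$. Let $\lambda=(1+\sqrt{1-4f})/2$, so that $\lambda=1-f/\lambda\le1-f$. Induction in (29) gives $P(L^{k+1})\ge\lambda P(L^k)$ for all $k\ge0$. Therefore

$$\theta\le-\frac{\ln\lambda}{\ln L}\le(\alpha+C\delta)\varepsilon.$$

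**Lower bound on $\theta$.** Restart at time $t\ge1$, assume (28) with $s=t$, and let $\kappa_j$ denote the restarted state. For $\rho\sqrt t\le j\le\varepsilon^2\sqrt{Lt}$ put

$$F_j^*=F_j\cap\{\delta^2\kappa_j^2<\sigma_j\le Lt/2\}.$$

Each of these events forces a flip by time $Lt$. By (26) and (27), $\Pr(F_j^*)\ge(\alpha-C\delta)\varepsilon/j$. The sum over both sides is at least $(\alpha-C\delta)(1-6/N)\,\varepsilon\ln L$.

By (25), two distinct such events occur together with probability at most $C/(\delta^2\kappa_i\kappa_j)$. The sum over pairs is at most $C\delta^{-2}(\varepsilon\ln L)^2=o(\varepsilon\ln L)$. Inclusion–exclusion now gives

$$P(Lt)\le\big[1-(\alpha-C\delta)\,\varepsilon\ln L\big]P(t).\tag{30}$$

Thus $\theta\ge(\alpha-C\delta)\varepsilon$. Since $\delta$ is arbitrary and $\varepsilon\sim1-\mu$, equation (3) follows.

The coefficient $\alpha$ also appears at first order in the survival exponent of a walker among coalescing and annihilating walkers [15].

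## V. Summary

Persistence in the Cornell–Bray model has been reduced to a race between independent systems of coalescing walkers, absorbed by one moving walker. The exponent $\theta(\mu)$ exists at every volume fraction and falls continuously from $3/2$ to $0$. This establishes the continuous dependence on $\mu$ suggested in [5]. The exponent is independent of $p$, so the driven model and the unbiased model of [7] share it.

The value $3/2$ is not attained at any $\mu>0$. By (6), sites whose domain never merges contribute only $O(t^{-3/2})$ to $P(t)$. Equation (2) therefore shows that merged domains dominate at late times, as observed numerically in [5]. The shift in the exponent is of order $\mu^3$, smaller than the order-$\mu^2$ bound found there for the fraction of domains that merge. For the majority phase, (3) gives the exact leading behaviour.

We have not obtained a closed form at intermediate $\mu$, the amplitude of the $\mu^3$ term, or strict monotonicity. In particular, we do not decide whether $\theta(1/2)=1$. Our results concern the domain model. Extending them to the microscopic chain would require control of the long-range dimer hopping described in [6].

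## References

[1] A. J. Bray, S. N. Majumdar and G. Schehr, Adv. Phys. **62**, 225 (2013).

[2] B. Derrida, A. J. Bray and C. Godrèche, J. Phys. A **27**, L357 (1994).

[3] B. Derrida, V. Hakim and V. Pasquier, Phys. Rev. Lett. **75**, 751 (1995).

[4] B. P. Lee and A. D. Rutenberg, Phys. Rev. Lett. **79**, 4842 (1997).

[5] S. J. Cornell and A. J. Bray, Phys. Rev. E **54**, 1153 (1996); cond-mat/9603143.

[6] V. Spirin, P. L. Krapivsky and S. Redner, Phys. Rev. E **60**, 2670 (1999); cond-mat/9903191.

[7] P. Gonos and A. J. Bray, J. Phys. A **38**, 1427 (2005); cond-mat/0410031.

[8] E. K. O. Hellén and M. J. Alava, Phys. Rev. E **66**, 026120 (2002).

[9] M. E. Fisher, J. Stat. Phys. **34**, 667 (1984). For the martingale $\Delta$, see W. König, N. O'Connell and S. Roch, Electron. J. Probab. **7**, no. 5 (2002).

[10] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).

[11] Harish-Chandra, Amer. J. Math. **79**, 87 (1957); C. Itzykson and J.-B. Zuber, J. Math. Phys. **21**, 411 (1980).

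[12] F. Aurzada and T. Simon, *Persistence probabilities & exponents*, arXiv:1203.6554.

[13] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960); G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Ch. 20.

[14] R. Arratia, *Coalescing Brownian Motions on the Line*, Ph.D. thesis, University of Wisconsin–Madison (1979).

[15] C. Monthus, Phys. Rev. E **54**, 4844 (1996); S. Krishnamurthy, R. Rajesh and O. Zaboronski, Phys. Rev. E **68**, 046103 (2003).
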